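# Batch Policy Learning for All Horizons in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many trajectories a pilot study needs to support policy learning when the horizon, initial distribution and objective of deployment are unknown. For a Markov decision process (MDP) with $S$ states and $A$ actions, we give a sequential design under which $\widetilde O(S^2A/\varepsilon^2)$ trajectories of length $T_0$ determine the trajectory law of every policy, at every horizon $T\le T_0$, to within Hellinger distance $\varepsilon$. This number is minimax optimal up to logarithms, has no burn-in term, and does not depend on $T_0$, even logarithmically. No stationarity, mixing or positivity condition is used. For one reward revealed after data collection, $\widetilde O(SA/\varepsilon^2+S^2A/\varepsilon)$ trajectories suffice. The best published horizon-independent bound has $S^8A^3/\varepsilon$ as its second term. A shift of the initial distribution multiplies these sample sizes by a density ratio, and a horizon $T>T_0$ multiplies them by $\binom TS/\binom{T_0}S$. We show that neither factor can be removed.

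## 1. Introduction

A policy is usually learned under one set of conditions and used under another. It may run for a different length of time, start from a different population, or be judged by a criterion chosen after the data were gathered. A batch of trajectories should therefore support many deployment problems at once.

Qi and Liao (2020) approach this issue through a robust average reward criterion. On general state spaces they prove a regret bound of order $\log N/\sqrt N$, where $N$ is the total number of decision points. They assume a stationary, exponentially mixing data process, positivity, ergodic target policies and correctly specified nuisance classes. They ask what can be done without stationarity and positivity.

Their two applications show why the number of trajectories deserves separate attention. In mobile health, a trajectory is a participant. Participants are expensive, decision points are plentiful, and disengagement may be irreversible, so a longer record cannot replace another participant. In inventory management, a trajectory may be a store or a product whose customers can be lost for good. In both cases the process need not mix. One wants to know how many trajectories to collect, and for which horizons the resulting policy can be trusted.

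We answer both questions for finite MDPs, with no condition on the dynamics, when the pilot study may adapt to earlier observations. A single batch of $\widetilde O(S^2A/\varepsilon^2)$ trajectories yields a model that is $\varepsilon$-accurate for all history-dependent policies, all bounded functions of the trajectory, and all horizons up to the pilot length $T_0$. Throughout, $\widetilde O$ hides logarithms of $S$, $A$, $1/\varepsilon$ and the inverse failure probability only. For horizons $T$ well beyond $T_0$, the required number grows roughly like $(T/T_0)^S$.

Our work is closest to the literature on horizon-free reinforcement learning (RL), which began with a question of Jiang and Agarwal (2018), and on reward-free exploration (Jin et al. 2020). The table lists sample sizes for $T=T_0$ and total reward at most one, omitting logarithms that do not involve $T$.

| Work | Guarantee | Trajectories |
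|---|---|---|
| Zhang, Du and Ji (2020) | near-optimal policy for all rewards | $(S^2A/\varepsilon^2)\operatorname{polylog}T$ |
| Zhang, Ji and Du (2021) | near-optimal policy | $(SA/\varepsilon^2+S^2A/\varepsilon)\operatorname{polylog}T$ |
| Li, Wang and Yang (2021) | near-optimal policy | $(SA)^{O(S)}/\varepsilon^5$ |
| Zhang, Ji and Du (2022) | near-optimal policy | $S^9A^3/\varepsilon^2$ |
| Li and Yang (2023) | near-optimal policy | $S^2A/\varepsilon^2+S^9A^3/\varepsilon$ |
| Zhou et al. (2026) | near-optimal policy | $SA/\varepsilon^2+S^8A^3/\varepsilon$ |
| Theorem 1 | trajectory laws of all policies | $S^2A/\varepsilon^2$ |
| Theorem 2 | near-optimal policy, reward revealed later | $SA/\varepsilon^2+S^2A/\varepsilon$ |

Thus the factors of $\log T$ in the first two rows can be removed at no polynomial cost. Zhou et al. (2026) single out the reduction of their $S^8A^3$ term as their main open question, which they pose for online regret. In sample complexity form, we reduce it to $S^2A$, and eliminate it when each transition has a known polylogarithmic bound on its number of successors.

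Several ingredients are borrowed. Known and unknown states come from Brafman and Tennenholtz (2002), optimism over confidence sets from Jaksch et al. (2010), and inverse-count exploration rewards from Ménard et al. (2021). Zhang, Ji and Du (2022) observed that $\log T$ disappears once each state-action pair has a number of samples comparable to its largest possible visit count. They also split a trajectory into a reaching phase and a sampling phase. Lemmas 2 and 6 below, and the discretization of the monotone value sequence, are essentially due to Zhou et al. (2026).

The new ingredient is the way those initial samples are obtained. We do not learn a separate sampling policy for each pair. We steer toward all insufficiently sampled pairs at once, and give each visit a score that measures how hard it is to get back. One bounded potential then accounts for the entire cost of exploration.

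Section 2 fixes the framework and Section 3 defines the learning criterion. Section 4 describes the design and the estimator. Section 5 states the guarantees and lower bounds, and Section 6 discusses what remains open. Proofs are in the Appendix.

## 2. Framework

### 2.1. Time-homogeneous Markov Decision Processes

The state space $\mathcal S$ and action space $\mathcal A$ have $S$ and $A$ elements. For a pair $z=(s,a)$, the next state has unknown law $P_z$. Let $\mathcal P_B$ be the class of kernels in which every $P_z$ has at most $B$ points in its support. The bound $B\le S$ is known, but the supports are not. The choice $B=S$ imposes no restriction.

A policy $\pi$ may be randomized and history dependent. With an initial distribution $G$, it induces a law $\mathbb P^\pi_{T,G}$ on $(s_1,a_1,\dots,s_T,a_T,s_{T+1})$. We write $z_t=(s_t,a_t)$, and $\bar d^\pi_{T,G}$ for the average of the laws of $s_1,\dots,s_T$.

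For distributions $p,q$ and a function $f$, put
$$pf=\sum_xp(x)f(x),\qquad D^2(p,q)=\sum_x\big(\sqrt{p(x)}-\sqrt{q(x)}\big)^2 .$$
The Hellinger distance $D$ is a metric, and $\mathrm{TV}^2\le D^2\le\min\{2,\mathrm{KL}\}$. The Euclidean triangle inequality gives
$$pf\le 2\,qf+2D^2(p,q)\qquad\text{for }0\le f\le1. \tag{1}$$

### 2.2. Batch RL with a Designed Pilot Study

The batch consists of $n$ trajectories with $T_0$ transitions each. Their initial states are independent draws from an unknown distribution $\nu$. A *design* chooses each action using all earlier observations. It sees no rewards and cannot reset the state within a trajectory. All policy learning takes place after the batch is complete.

Some adaptivity is necessary. With a logging policy fixed in advance, the required number of trajectories can be exponential in $\min\{S,T_0\}$ (Xiao et al. 2022).

## 3. A Uniform Learning Criterion

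Our estimator $\widehat P$ is a kernel on $\mathcal S\cup\{\partial\}$, where $\partial$ is an absorbing state with zero reward. Hats denote quantities computed under $\widehat P$. We seek
$$\sup_\pi D\big(\widehat{\mathbb P}^\pi_{T,G},\mathbb P^\pi_{T,G}\big)\le\varepsilon \tag{2}$$
for as many deployment conditions $(T,G)$ as possible. Under (2), the mean of every $[0,1]$-valued function of the trajectory is estimated within $\varepsilon$ for every policy.

In particular, (2) controls the robust criterion of Qi and Liao (2020). Let $\mathcal R:\mathcal S\to[0,1]$ have minimum zero, and for $c\in[0,1)$ define
$$M_c(d)=\max_{0\le y\le1}\big\{\mathbb E_{s\sim d}\min(\mathcal R(s),y)-cy\big\}. \tag{3}$$
When $d$ is a stationary distribution that charges a zero of $\mathcal R$, their Theorem 1 identifies (3) with the smallest mean reward over their total variation ball of radius $c$ around $d$. For any set $\mathcal U$ of deployment conditions, we consider
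$$M(\pi)=\inf_{(T,G)\in\mathcal U}M_c(\bar d^\pi_{T,G}). \tag{4}$$
At $c=0$, this is exactly the worst average reward over the horizons and initial distributions in $\mathcal U$.

Two numbers measure how far deployment is from the pilot:
$$\kappa(G)=\min\{\kappa:G\le\kappa\nu\},\qquad
\Gamma(T)=\begin{cases}1,&T\le T_0,\\ \binom TS\big/\binom{T_0}S,&T>T_0.\end{cases}$$
Either may be infinite.

## 4. Efficient Data Collection and Estimation

Given $n$ and a failure probability $\delta\in(0,1)$, set
$$\theta=\frac{\delta}{40nS^2A},\qquad L=\log\frac1\theta,\qquad \beta=4(B+L),$$
$$T_2=\Big\lfloor\frac{T_0}{4S}\Big\rfloor+1,\qquad T_1=T_0-T_2+1,\qquad \gamma=1-\frac1{T_2}.$$
We use the convention $\gamma^0=1$, also when $\gamma=0$.

### 4.1. Certified Pairs

Each pair $z$ has a count $N(z)$ of recorded transitions and a score $Z(z)$, both initially zero. The pair is *certified* once $Z(z)\ge1$. A state is *open* if it has an uncertified action, and *closed* otherwise.

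For a certified pair, let $m(z)$ be the largest power of two not exceeding $N(z)$. Let $\widehat P_z$ be the empirical law of its first $m(z)$ recorded successors, and put
$$\mathcal C(z)=\Big\{p:D^2(p,\widehat P_z)\le\frac{4\beta}{m(z)}\Big\},\qquad b(z)=\min\Big\{1,\frac{9\beta}{m(z)}\Big\},$$
where $p$ ranges over distributions on $\mathcal S$. For an uncertified pair, let $\widehat P_z$ be the point mass at $\partial$ and put $b(z)=1$.

An *update* occurs when a pair becomes certified, or when $m(z)$ doubles for a certified pair.

### 4.2. Two Auxiliary Value Functions

Put $w_0=0$. At open states, put $u=1$ and $w_i=1$ for $i\ge1$. At closed states, define
$$w_i(s)=\max_{a}\max_{p\in\mathcal C(s,a)}\big\{b(s,a)+(1-b(s,a))\,pw_{i-1}\big\}, \tag{5}$$
$$u(s)=\gamma\max_a\max_{p\in\mathcal C(s,a)}pu. \tag{6}$$
Equation (6) has a unique solution by contraction, and both functions take values in $[0,1]$. Each backup maximizes a linear function over a convex set.

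The function $w_i$ optimistically measures the uncertainty that a policy can meet in $i$ steps. The function $u$ is an optimistic discounted probability of reaching an open state.

### 4.3. A Horizon-independent Design

Before each trajectory, compute $u$ and $w_1,\dots,w_{T_1}$. Then proceed as follows.

1. **Search.** For $t=1,\dots,T_1$: if $s_t$ is open, end the search and begin the return phase at $s_t$. Otherwise play a maximizing action in (5) with $i=T_1-t+1$.
2. **Return.** If this phase is entered, run it for $T_2$ steps. At a closed state, play a maximizing action in (6). At an open state $s$, play an uncertified action $a$, observe the successor $x$, and add
$$\zeta=1-\gamma u(x)$$
to $Z(s,a)$.

Every transition in these phases is recorded. If a transition causes an update, the phases stop at once and the trajectory is called *interrupted*. The two phases together take at most $T_1-1+T_2=T_0$ steps. Any remaining steps use arbitrary actions and are not recorded. The output is the final kernel $\widehat P$.

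The score adapts to the time scale of each pair. If a visit leads somewhere from which open states are hard to reach, then $\zeta$ is large and a few visits certify the pair. If a quick return is almost certain, then $\zeta$ is small. Many visits are then required, but a single trajectory can supply many of them.

## 5. Theoretical Results

**Notations.** The letters $C,C_0$ denote absolute constants, with $C_0$ fixed by Theorem 1. Define
$$\omega(T,G)=C_0\,\kappa(G)\Gamma(T)\,\frac{SA(B+L)L}{n}.$$

### 5.1. Finite Sample Error Bound for All Policies and Horizons

**Theorem 1.** *For every $P\in\mathcal P_B$, $\nu$ and $T_0\ge1$, the following holds with probability at least $1-\delta/2$. Simultaneously for all policies $\pi$, horizons $T$ and initial distributions $G$,*
$$D^2\big(\widehat{\mathbb P}^\pi_{T,G},\mathbb P^\pi_{T,G}\big)\le\omega(T,G).$$
*If $\nu_{\min}=\min_s\nu(s)>0$, the factor $\kappa(G)\Gamma(T)$ may be replaced by $\lceil T/T_0\rceil/\nu_{\min}$.*

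**Remark 1.** Let $\ell=\log(eSA/(\varepsilon\delta))$. For every $\varepsilon\in(0,1)$, a batch of $O(SA(B+\ell)\ell/\varepsilon^2)$ trajectories gives (2) for $G=\nu$ and all $T\le T_0$. The policy class and objective may be chosen after seeing the data. For longer horizons, $\Gamma(T)\le2$ when $T\le(1+\frac1{2S})T_0$, and $\Gamma(T)\le(eT/T_0)^S$ whenever $T>T_0\ge S$.

### 5.2. Regret Guarantees

**Corollary 1.** *On the event of Theorem 1, for every $\mathcal R$, $c$, $\mathcal U$ and policy class $\Pi$, any maximizer $\widehat\pi\in\Pi$ of the plug-in version of (4) satisfies*
$$\sup_{\pi\in\Pi}M(\pi)-M(\widehat\pi)\le2\sup_{(T,G)\in\mathcal U}\sqrt{\omega(T,G)}.$$

Because the bound contains no $\log T_0$, we may let $T_0\to\infty$ with $n$ fixed. For a stationary policy, the limit $d^\pi_\nu=\lim_T\bar d^\pi_{T,\nu}$ exists in every finite MDP, including periodic and multichain ones (Puterman 1994).

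**Corollary 2.** *Fix $P\in\mathcal P_B$, $\nu$, a finite class $\Pi$ of stationary policies, and $n$ with $n\ge C_0SA(B+L)L/\varepsilon^2$. Let $\widehat\pi$ be as in Corollary 1 with $\mathcal U=\{(T_0,\nu)\}$. For every sufficiently large $T_0$, with probability at least $1-\delta$,*
$$\max_{\pi\in\Pi}M_c(d^\pi_\nu)-M_c(d^{\widehat\pi}_\nu)\le3\varepsilon .$$

**Remark 2.** Slow mixing affects how long the trajectories must be for the long-run criterion, but it does not affect how many are needed. Taking $c=0$ and all deterministic stationary policies gives a near-optimal policy for the long-run average reward.

For a single reward, the same batch gives a smaller leading term. Let $r:\mathcal S\times\mathcal A\to[0,1]$ satisfy $\sum_{t\le T}r(z_t)\le1$ along every path that is possible under $P$ from any initial state. The average reward corresponds to $r=\mathcal R/T$. Write $J_G(\pi)$ for the expected total reward under $\mathbb P^\pi_{T,G}$, and $J_G^*=\sup_\pi J_G(\pi)$.

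**Theorem 2.** *Fix $P\in\mathcal P_B$ and such a pair $(r,T)$, unknown to the design. Let $\widehat\pi$ be obtained by backward induction under $\widehat P$. With probability at least $1-\delta$, for all $G$, both $J_G^*-J_G(\widehat\pi)$ and $|\widehat J_G(\widehat\pi)-J_G^*|$ are at most*
$$C\left\{L\sqrt{\frac{\kappa(G)\Gamma(T)SA}{n}}+\omega(T,G)\right\}.$$

**Remark 3.** For $G=\nu$ and $T\le T_0$, the sample size is $\widetilde O(SA/\varepsilon^2+SAB/\varepsilon)$. It matches the contextual bandit lower bound $\Omega(SA/\varepsilon^2)$ up to logarithms when $\varepsilon\le1/B$, and at all accuracies when $B$ is polylogarithmic.

### 5.3. Statistical Optimality

A *procedure* consists of any design and any output rule. It may be randomized and may know $\nu$, $G$, $T$ and the reward. We require it to meet its goal with probability at least $9/10$ for every $P\in\mathcal P_B$.

**Theorem 3.** *Let $2\le B\le S$.*

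*(a) Let $S\ge4$, $\kappa\ge1$ and $\varepsilon\le1/40$. There are $\nu,G$ with $\kappa(G)=\kappa$ such that, for all $T,T_0\ge1$, estimating all the laws $\mathbb P^\pi_{T,G}$ within total variation distance $\varepsilon$ requires*
$$n\ge\frac{\kappa SAB}{40000\,\varepsilon^2}.$$

*(b) Let $T>T_0\ge S$ and $\varepsilon^2\le(2S)^{-S}/10$. There is a $\nu$ such that estimating all the laws $\mathbb P^\pi_{T,\nu}$ within Hellinger distance $\varepsilon$ requires*
$$n\ge0.08\,\Gamma(T)/\varepsilon^2.$$

*(c) Let $S\ge3$, $A\ge2$ and $T\ge2S$. There are $\nu$ and $\mathcal R$ such that finding a policy whose $T$-step average reward has regret below $1/8$ requires*
$$n\ge0.8\left(\frac{T}{3eT_0}\right)^{S-2}.$$

**Remark 4.** By (a), Theorem 1 is optimal up to logarithms, jointly in $\kappa,S,A,B$ and $\varepsilon$, for every $T\le T_0$. By (b), the binomial ratio is the correct dependence on the two horizons at small $\varepsilon$, up to factors polynomial in $S,A$ and logarithmic in $n$. By (c), the cost of extrapolation persists at constant accuracy and for one known reward.

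## 6. Discussion

The number of trajectories and their length play different roles. Up to logarithms, the number needed for all horizons $T\le T_0$ is the number of transition parameters divided by $\varepsilon^2$. The length determines which horizons are covered, and additional trajectories compensate poorly for a pilot that is too short.

Our results concern finite spaces and designed data, so they do not contain those of Qi and Liao (2020), who treat general spaces and passively collected data. We have also not determined whether the term $S^2A/\varepsilon$ in Theorem 2 is necessary for dense kernels, and we do not bound the reward lost during the pilot. The exact logarithmic factors remain open as well. For online regret, Chen (2026) shows that some unbounded factor beyond the bandit rate is unavoidable.

## References

Agrawal, R. (2020). Finite-sample concentration of the multinomial in relative entropy. *IEEE Transactions on Information Theory* 66(10). arXiv:1904.02291.

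Brafman, R. I., and Tennenholtz, M. (2002). R-max: a general polynomial time algorithm for near-optimal reinforcement learning. *JMLR* 3.

Chen, Y. (2026). Horizon-free tabular reinforcement learning is harder than contextual bandits. arXiv:2612.21737.

Foster, D. J., Kakade, S. M., Qian, J., and Rakhlin, A. (2021). The statistical complexity of interactive decision making. arXiv:2112.13487.

Jaksch, T., Ortner, R., and Auer, P. (2010). Near-optimal regret bounds for reinforcement learning. *JMLR* 11.

Jayram, T. S. (2009). Hellinger strikes back: a note on the multi-party information complexity of AND. *APPROX-RANDOM*.

Jiang, N., and Agarwal, A. (2018). Open problem: the dependence of sample complexity lower bounds on planning horizon. *COLT*.

Jin, C., Krishnamurthy, A., Simchowitz, M., and Yu, T. (2020). Reward-free exploration for reinforcement learning. *ICML*.

Li, S., and Yang, L. (2023). Horizon-free learning for Markov decision processes and games: stochastically bounded rewards and improved bounds. *ICML*.

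Li, Y., Wang, R., and Yang, L. F. (2021). Settling the horizon-dependence of sample complexity in reinforcement learning. *FOCS*.

Ménard, P., Domingues, O. D., Jonsson, A., Kaufmann, E., Leurent, E., and Valko, M. (2021). Fast active learning for pure exploration in reinforcement learning. *ICML*.

Puterman, M. L. (1994). *Markov Decision Processes*. Wiley.

Qi, Z., and Liao, P. (2020). Robust batch policy learning in Markov decision processes. arXiv:2011.04185.

Xiao, C., Lee, I., Dai, B., Schuurmans, D., and Szepesvári, C. (2022). The curse of passive data collection in batch reinforcement learning. *AISTATS*.

Zhang, Z., Du, S. S., and Ji, X. (2020). Nearly minimax optimal reward-free reinforcement learning. arXiv:2010.05901.

Zhang, Z., Ji, X., and Du, S. S. (2021). Is reinforcement learning more difficult than bandits? A near-optimal algorithm escaping the curse of horizon. *COLT*.

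Zhang, Z., Ji, X., and Du, S. S. (2022). Horizon-free reinforcement learning in polynomial time: the power of stationary policies. *COLT*.

Zhou, R., Zhang, Z., Fazel, M., and Du, S. S. (2026). Asymptotically optimal regret for reinforcement learning without horizon dependence. arXiv:2607.19854.

## Appendix. Technical Proofs

### A.1. Two Preliminary Inequalities

**Lemma 1.** *For distributions $p,q$ on $\mathcal S$ and $F:\mathcal S\to[1,2]$,*
$$p\sqrt F\le\sqrt{qF}\,\big(1+\tfrac52D^2(p,q)\big).$$

**Proof of Lemma 1.** Put $y=\sqrt{F/(qF)}-1\le1/2$ and $d=\sqrt p-\sqrt q$. Since $q(1+y)^2=1$, we have $qy=-q(y^2)/2$. Using $p-q=2d\sqrt q+d^2$ and the Cauchy–Schwarz inequality,
$$py\le-\tfrac12q(y^2)+2D\sqrt{q(y^2)}+\tfrac12D^2\le\tfrac52D^2. \qquad\square$$

The next lemma is the horizon comparison inequality of Zhou et al. (2026). We prove it in the substochastic form that we need.

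**Lemma 2.** *Let $V_0=0$ and $V_j(s)=\max_i\{r_{s,i}+Q_{s,i}V_{j-1}\}$, where $i$ ranges over a finite set, $r_{s,i}\ge0$, and each $Q_{s,i}$ is a subprobability vector on $\mathcal S$. Then*
$$0\le V_T-V_{T-1}\le\frac STV_T.$$

**Proof of Lemma 2.** The increments $d_j=V_j-V_{j-1}$ are nonnegative by induction. Run a killed chain $x_T=s,x_{T-1},\dots,x_0$ that uses a maximizer for $V_j(x_j)$ at index $j$. All functions vanish after killing.

For $j\ge2$, such a maximizer $i$ satisfies $d_j(x)\le Q_{x,i}d_{j-1}$. Hence $d_T(s)\le\mathbb E\,d_j(x_j)$ for $1\le j\le T$. Also, $V_j(x_j)$ is a supermartingale as $j$ decreases.

Let $\tau_y$ be the largest $j\ge1$ with $x_j=y$, and zero if there is none. Summing over $j$ and using optional stopping,
$$T\,d_T(s)\le\sum_y\mathbb E\sum_{j=1}^{\tau_y}d_j(y)=\sum_y\mathbb E\,V_{\tau_y}(y)\le S\,V_T(s). \qquad\square$$

### A.2. Counts of Certified Pairs

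Realize the successive recorded successors of each pair $z$ as an i.i.d. sequence $y^z_1,y^z_2,\dots$ with law $P_z$, independently across pairs. Let $\widehat P_{z,m}$ be the empirical law of the first $m$ terms.

For $s\in\mathcal S$, let $\varphi_s$ solve
$$\varphi_s(s)=1,\qquad \varphi_s(x)=\gamma\max_aP_{x,a}\varphi_s\quad(x\ne s).$$
It is obtained by monotone iteration from the indicator of $s$. It is therefore the smallest nonnegative function that equals one at $s$ and satisfies the second equation with "$\ge$".

For $z=(s,a)$, define the deterministic quantities
$$h(z)=1-\gamma P_z\varphi_s>0,\qquad
\mathcal M(z)=\Big\{m\in\{1,2,4,\dots\}:\ \frac\theta2\le m\,h(z)\le\frac1\theta\Big\}.$$
Since $L\ge\log40$, we have $|\mathcal M(z)|\le2+2L/\log2\le4L$.

**Lemma 3.** *There is an event $\mathcal E$ of probability at least $1-10nS^2A\theta$ on which, at all times, every certified pair satisfies*
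$$m(z)\in\mathcal M(z),\qquad D^2(\widehat P_z,P_z)\le\beta/m(z).$$

**Proof of Lemma 3.** We take $\mathcal E$ to be the intersection of three events.

*(i) Counts are not too large.* Fix $z=(s,a)$. Under any policy, the conditional mean of $\varphi_s(s_t)-\gamma\varphi_s(s_{t+1})$ given the past and $a_t$ is nonnegative. It equals $h(z)$ when $z_t=z$. Over one trajectory these differences sum to at most $1+(1-\gamma)T_0\le5S$.

The final count therefore satisfies $h(z)\,\mathbb EN(z)\le5nS$. By Markov's inequality, $N(z)h(z)\le1/\theta$ for all $z$, except with probability $5nS^2A\theta$.

*(ii) True scores do not accumulate too quickly.* The variables $\xi_i^z=1-\gamma\varphi_s(y_i^z)$ are nonnegative with mean $h(z)$. Hence $\sum_{i\le\theta/h(z)}\xi^z_i<1$ for all $z$, except with probability $SA\theta$.

*(iii) Empirical laws are accurate.* Agrawal (2020) proves that the empirical law $\widehat p$ of $m$ independent draws from a distribution $p$ on $k$ points satisfies
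$$\mathbb E\,e^{t\,\mathrm{KL}(\widehat p\|p)}\le(1-t/m)^{-(k-1)},\qquad0\le t<m.$$
Taking $t=m/2$ gives $\Pr\{D^2(\widehat P_{z,m},P_z)>\beta/m\}\le2^Be^{-\beta/2}\le\theta^2$. Thus $D^2(\widehat P_{z,m},P_z)\le\beta/m$ for all $z$ and all $m\in\mathcal M(z)$, except with probability $4SAL\theta^2\le4SA\theta$.

On $\mathcal E$ we argue by induction over time. Suppose the conclusion has held so far. Then every confidence set used so far contained the true row. Consequently, each function $u$ used so far satisfied $u(x)\ge\gamma\max_aP_{x,a}u$ at all states, and hence $u\ge\varphi_s$ whenever $s$ was open.

Every recorded visit to an uncertified pair occurs in a return phase. The $i$th such visit to $z$ therefore added at most $\xi_i^z$ to its score. By (ii), a pair that is now certified has $N(z)>\theta/h(z)$. Together with (i) and $N(z)/2<m(z)\le N(z)$, this gives $m(z)\in\mathcal M(z)$. Event (iii) completes the induction. $\square$

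For a given value $m$ of $m(z)$, at most $m$ transitions from $z$ are recorded before that value changes. Also, each final score is at most two. On $\mathcal E$, it follows that over the whole study
$$\#\{\text{updates}\}\le4SAL,\qquad
\sum_{\text{closed steps}}b(z_t)\le36\beta SAL,\qquad
\sum_{\text{open steps}}\zeta\le2SA. \tag{7}$$
Here a closed or open step is a recorded transition from a closed or open state, and $b$ is evaluated before the transition.

### A.3. The Total Cost of Exploration

Let $w^k_i$ denote the function $w_i$ computed before trajectory $k$.

**Lemma 4.** *With probability at least $1-\delta/2$, the event $\mathcal E$ holds and*
$$\sum_{k=1}^n\nu w^k_{T_1}\le CSA\beta L.$$

**Proof of Lemma 4.** Within a trajectory, keep $u$, $w$ and $b$ at their initial values. At the current state $s$, define the potential
$$F=\begin{cases}\tfrac32-\tfrac12w_i(s),&\text{in the search phase with $i$ steps left},\\[2pt]
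2-\gamma^ju(s),&\text{after $j$ steps of the return phase}.\end{cases}$$
Then $1\le F\le2$. When the phase changes, the state is open and both expressions equal one. Let $F'$ be the potential after the next transition, viewed as a function of the next state.

*Closed steps.* Let $z$ be the pair played, and let $p\in\mathcal C(z)$ attain the maximum in (5) or (6). In the search phase, $w_i(s)\le b(z)+pw_{i-1}$, so $pF'\le F+b(z)/2$. In the return phase, $pF'=F$.

If $D^2(\widehat P_z,P_z)\le\beta/m(z)$, then $D^2(P_z,p)\le\min\{2,9\beta/m(z)\}\le2b(z)$. Lemma 1 gives
$$P_z\sqrt{F'/F}\le\sqrt{1+b(z)/2}\,\big(1+5b(z)\big)\le e^{6b(z)}. \tag{8}$$

*Open steps.* Here $u(s)=1$, so $F'-F=\gamma^j\zeta\le\zeta$. For every outcome,
$$\sqrt{F'/F}\le e^{\zeta/2}. \tag{9}$$

*Whole trajectories.* Let $x_k$ be the value of $w^k_{T_1}$ at the initial state of trajectory $k$. The potential starts at $\frac32(1-x_k/3)\le\frac32e^{-x_k/3}$. It ends at $3/2$ after a complete search. After a complete return phase, it ends at no less than $2-\gamma^{T_2}\ge2-e^{-1}>3/2$. After an interruption it is still at least one. In all cases,
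$$\tfrac12\log\frac{F_{\rm end}}{F_{\rm start}}\ge\frac{x_k}6-\mathbf 1\{\text{trajectory $k$ is interrupted}\}. \tag{10}$$

*Combining the steps.* Multiply the following factors in chronological order:

- $\exp(\nu w^k_{T_1}/7-x_k/6)$ at the start of trajectory $k$;
- $\sqrt{F'/F}\,e^{-6b(z)}$ at each closed step;
- $\sqrt{F'/F}\,e^{-\zeta/2}$ at each open step.

If the conclusion of Lemma 3 ever fails, replace all later factors by one. Each factor has conditional mean at most one. For the first type this follows from $e^{-x/6}\le1-x/7$ on $[0,1]$, and for the others from (8) and (9).

By Markov's inequality, the product is at most $e^L$ except with probability $\theta$. When this bound and $\mathcal E$ both hold, telescoping with (10) and using (7) gives
$$\frac17\sum_k\nu w^k_{T_1}\le L+216\beta SAL+SA+4SAL.$$
The total failure probability is at most $11nS^2A\theta<\delta/2$. $\square$

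### A.4. Error Bound for the Trajectory Laws

From now on, $b$, $m$ and $\widehat P$ denote their final values. Put $W_0=0$ and
$$W_i(s)=\max_a\ \max_{p\in\{P_{s,a},\widehat P_{s,a}\}}\big\{b(s,a)+(1-b(s,a))\,pW_{i-1}\big\}. \tag{11}$$
The expression in braces equals one at an uncertified pair, and $0\le W_i\le1$.

The next lemma is a controlled version of the subadditivity of squared Hellinger distance. See Jayram (2009) and Foster et al. (2021) for related inequalities.

**Lemma 5.** *On $\mathcal E$, $D^2(\widehat{\mathbb P}^\pi_{T,G},\mathbb P^\pi_{T,G})\le4\,GW_T$ for all $\pi,T,G$.*

**Proof of Lemma 5.** Consider a history ending at $s\in\mathcal S$ with $i$ steps left. Let $d$ be half the squared Hellinger distance between the two laws of its continuation. We show by induction that $d\le2W_i(s)$. The case $i=0$ is trivial.

Since $D^2(p,q)/2=1-\sum_x\sqrt{p(x)q(x)}$, the number $d$ is an average, over the next action, of
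$$d_a=\tfrac12D^2(P_z,\widehat P_z)+\sum_x\sqrt{P_z(x)\widehat P_z(x)}\;d'(a,x)\le1.$$
Here $z=(s,a)$, and $d'(a,x)$ refers to the extended history.

If $z$ is uncertified, then $W_i(s)=1$ and $d_a\le2W_i(s)$. Otherwise put $y=\frac12(P_z+\widehat P_z)W_{i-1}$. The induction hypothesis and the arithmetic–geometric mean inequality give $d_a\le\min\{1,b(z)+2y\}$. By (11), $W_i(s)\ge y+b(z)(1-y)$. Considering $y\ge1/2$ and $y<1/2$ separately shows that $d_a\le2W_i(s)$.

Averaging over the action, and finally over $s_1\sim G$, proves the lemma. $\square$

**Proof of Theorem 1.** Work on the event of Lemma 4. We first show that $W_i\le w_i^k$ for every $k$ and $i\le T_1$.

Suppose $z$ was certified before trajectory $k$, with value $m^k(z)\le m(z)$. Both $P_z$ and the final $\widehat P_z$ lie within distance $2\sqrt{\beta/m^k(z)}$ of the estimate used at that time. Both therefore belong to the confidence set used at that time. Moreover, $b(z)$ has not increased since then, and $b+(1-b)y$ is nondecreasing in $b$ and $y$ on $[0,1]^2$. Since $w^k_i=1$ at states that were then open, induction on $i$ proves the claim.

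Lemma 4 now gives $\nu W_{T_1}\le CSA\beta L/n$. Lemma 2 applies to (11). Since $T_0-T_1\le T_0/(4S)$ and $T_1\ge3T_0/4$,
$$W_{T_0}-W_{T_1}\le\frac{S(T_0-T_1)}{T_1}W_{T_0}\le\tfrac13W_{T_0}.$$
For $T\le T_0$ we have $W_T\le W_{T_0}$. For $T>T_0\ge S$, Lemma 2 gives
$$W_T\le W_{T_0}\prod_{t=T_0+1}^T\frac t{t-S}=\Gamma(T)W_{T_0}.$$
In the remaining case $\Gamma(T)=\infty$ and there is nothing to prove. For a suitable $C_0$, we obtain
$$GW_T\le\tfrac32\kappa(G)\Gamma(T)\,\nu W_{T_1}\le\omega(T,G)/4. \tag{12}$$
Lemma 5 proves the first assertion.

The operator in (11) is nonexpansive in the supremum norm, so $\|W_{i+j}\|_\infty\le\|W_i\|_\infty+\|W_j\|_\infty$. Hence $GW_T\le\lceil T/T_0\rceil\,\nu W_{T_0}/\nu_{\min}$, which proves the second assertion. $\square$

**Proof of Corollaries 1 and 2.** By (3), $|M_c(d)-M_c(d')|\le\mathrm{TV}(d,d')$. The total variation distance between average state laws is at most that between the trajectory laws. Thus the plug-in version of (4) has error at most $\sup_{\mathcal U}\sqrt\omega$, uniformly in $\pi$. This proves Corollary 1.

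For Corollary 2, take $T_0$ large enough that $\max_{\pi\in\Pi}\mathrm{TV}(\bar d^\pi_{T_0,\nu},d^\pi_\nu)\le\varepsilon/2$, and apply Corollary 1. $\square$

### A.5. Regret Bound for a Single Reward

Let $V_t\in[0,1]^{\mathcal S}$ now be the true optimal value from time $t$ through time $T$. Thus $V_{T+1}=0$ and $V_{t+1}\le V_t$. For $z=(s,a)$, put $f_{t,s}=V_{t+1}-V_t(s)$ and define
$$\Delta_t(z)=V_t(s)-r(z)-P_zV_{t+1},\qquad e_t(z)=(\widehat P_z-P_z)V_{t+1},$$
$$v_t(z)=P_zf_{t,s}^2,\qquad g_t(z)=P_z|f_{t,s}|.$$
We have $0\le\Delta_t\le1$ and $|e_t|\le1$. All these quantities, and $V_t$, are zero at $\partial$.

The second inequality below is a version of the total deviation bound of Zhou et al. (2026), and its proof uses their potential.

**Lemma 6.** *Under $P$ and any policy, $\mathbb E\sum_tv_t(z_t)\le1$ and $\mathbb E\sum_tg_t(z_t)\le2S$.*

**Proof of Lemma 6.** The process $Y_t=V_t(s_t)$ is a supermartingale in $[0,1]$ with $Y_{T+1}=0$. Therefore
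$$\mathbb E(Y_{t+1}-Y_t)^2\le\mathbb E(Y_{t+1}^2-Y_t^2)+2\,\mathbb E(Y_t-Y_{t+1}).$$
The right sides sum to $\mathbb E(2Y_1-Y_1^2)\le1$, which proves the first inequality.

For each state $x$, the process $Y_t^x=\min\{Y_t,V_t(x)\}$ is also a supermartingale, because $V_t(x)$ is deterministic and nonincreasing. When $s_t=x$, we have $Y^x_t-Y^x_{t+1}\ge(Y_t-Y_{t+1})_+$. Consequently,
$$\mathbb E\sum_t\mathbf 1\{s_t=x\}(Y_t-Y_{t+1})_+\le\mathbb EY_1^x\le1.$$
Sum over $x$ and use $\mathbb E|Y_{t+1}-Y_t|\le2\,\mathbb E(Y_t-Y_{t+1})_+$. $\square$

**Lemma 7.** *On $\mathcal E$, outside a further event of probability at most $\delta/2$, for all $t\le T$, all $z$ and all $\rho>0$,*
$$|e_t(z)|\le q_t(z):=\min\Big\{1,\ \rho\,v_t(z)+3\theta\sqrt\beta\,g_t(z)+\Big(1+\frac L{\rho\beta}\Big)b(z)\Big\}.$$

**Proof of Lemma 7.** Fix $z=(s,a)$ and $m\in\mathcal M(z)$, and let
$$I=\{x:P_z(x)<1/(\theta^2m)\}.$$
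Then $P_z(I)\le B/(\theta^2m)$.

Form $\bar f_t$ from $f_{t,s}$ by rounding each $V_{t+1}(x)$, and also $V_t(s)$, down to a multiple of $\theta^2$. Then $|\bar f_t-f_{t,s}|\le\theta^2$ and $|\bar f_t|\le1$. By monotonicity in $t$, there are at most $1+(S+1)\theta^{-2}\le\theta^{-3}$ distinct functions $\bar f_t$. They are deterministic, and
$$P_z(\bar f_t^{\,2}\mathbf 1_I)\le2v_t(z)+2\theta^4P_z(I)\le2v_t(z)+1/m.$$
Bernstein's inequality shows that, except with probability $2\theta^6$,
$$|(\widehat P_{z,m}-P_z)(\bar f_t\mathbf 1_I)|
\le\sqrt{\frac{12L\,P_z(\bar f_t^{\,2}\mathbf 1_I)}m}+\frac{12L}m
\le5\sqrt{\frac{Lv_t(z)}m}+\frac{14L}m. \tag{13}$$
A union bound over $z$, $m$ and the distinct functions costs at most $8SAL\theta^3\le\delta/2$.

If $b(z)=1$, the lemma is trivial. Otherwise $z$ is certified and $b(z)=9\beta/m$, where $m=m(z)\in\mathcal M(z)$. By (1) and Lemma 3, the rounding error on $I$ is at most
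$$\theta^2\big(\widehat P_z(I)+P_z(I)\big)\le\frac{3B+2\theta^2\beta}m\le\frac\beta m. \tag{14}$$

For $x\notin I$, Lemma 3 gives $\big|\sqrt{\widehat P_z(x)}-\sqrt{P_z(x)}\big|\le\theta\sqrt{\beta P_z(x)}$. Since $\theta\sqrt\beta\le1$, it follows that $|\widehat P_z(x)-P_z(x)|\le3\theta\sqrt\beta\,P_z(x)$. These states contribute at most $3\theta\sqrt\beta\,g_t(z)$ in absolute value to $e_t(z)=(\widehat P_z-P_z)f_{t,s}$.

Add this contribution to (13) and (14). The result follows from $14L+\beta\le9\beta$ and $5\sqrt{Lv/m}\le\rho v+9L/(\rho m)$. $\square$

**Proof of Theorem 2.** Work on the events of Lemmas 4 and 7. Fix $G$ with $\omega=\omega(T,G)<\infty$, and put
$$\rho=L\sqrt{\frac{\kappa(G)\Gamma(T)SA}{n}},\qquad X=\sum_{t\le T}q_t(z_t),\qquad \eta=\sup_\pi\widehat{\mathbb E}^\pi\min\{1,X\},$$
where $q_t=0$ at $\partial$.

*Bounding $\eta$.* Under $P$ and any policy, (11) and (12) give
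$$\mathbb E\min\Big\{1,\sum_tb(z_t)\Big\}\le2\,\mathbb E\Big[1-\prod_t(1-b(z_t))\Big]\le2\,GW_T\le\frac\omega2 .$$
Together with Lemma 6, this yields
$$\mathbb E\min\{1,X\}\le\rho+6S\theta\sqrt\beta+\Big(1+\frac L{\rho\beta}\Big)\frac\omega2.$$
We have $6S\theta\sqrt\beta\le L/n\le\rho$ and $L\omega/(\rho\beta)=C_0\rho/4$. Applying (1) to the trajectory laws and using Theorem 1,
$$\eta\le C(\rho+\omega). \tag{15}$$

*Comparing values under $\widehat P$.* Let $\sigma$ be the first time that the partial sum of $X$ reaches one, with $\sigma=T$ if it never does. For any policy, optional stopping gives
$$\widehat{\mathbb E}^\pi\Big[\sum_{t\le\sigma}r(z_t)+V_{\sigma+1}(s_{\sigma+1})\Big]
=J_G^*-\widehat{\mathbb E}^\pi\sum_{t\le\sigma}\big(\Delta_t(z_t)-e_t(z_t)\big).$$

Almost surely, each empirical row is supported within the true row, so the total reward is at most one under $\widehat P$ as well. The left side therefore differs from $\widehat J_G(\pi)$ by at most $\widehat{\mathbb P}^\pi(\sigma<T)\le\eta$. Also $\sum_{t\le\sigma}|e_t(z_t)|\le2\min\{1,X\}$. Hence
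$$\Big|J_G^*-\widehat J_G(\pi)-\widehat{\mathbb E}^\pi\sum_{t\le\sigma}\Delta_t(z_t)\Big|\le3\eta. \tag{16}$$

A true optimal Markov policy chooses actions with $\Delta_t=0$ at every state. Applying (16) to it gives $\widehat J_G(\widehat\pi)\ge J_G^*-3\eta$. Applying (16) to $\widehat\pi$ then gives
$$|\widehat J_G(\widehat\pi)-J_G^*|\le3\eta,\qquad \widehat{\mathbb E}^{\widehat\pi}\sum_{t\le\sigma}\Delta_t(z_t)\le6\eta.$$

*Returning to $P$.* Put $\Lambda=\sum_{t\le T}\Delta_t(z_t)$. The last bound and $\widehat{\mathbb P}^{\widehat\pi}(\sigma<T)\le\eta$ imply $\widehat{\mathbb E}^{\widehat\pi}\min\{1,\Lambda\}\le7\eta$. By (1) and Theorem 1,
$$\mathbb E^{\widehat\pi}\min\{1,\Lambda\}\le14\eta+2\omega.$$

Telescoping gives $J_G^*-J_G(\widehat\pi)=\mathbb E^{\widehat\pi}\Lambda$. When the partial sum of $\Lambda$ first reaches one, it is at most two. The conditional mean of its remaining terms is the regret from that time on, which is at most one. Thus $\mathbb E^{\widehat\pi}\Lambda\le3\,\mathbb E^{\widehat\pi}\min\{1,\Lambda\}$, and (15) completes the proof. $\square$

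### A.6. Lower Bounds

**Proof of Theorem 3(a).** We use Assouad's method. Put $j=\max\{1,\lfloor B/4\rfloor\}\ge B/8$, $k=S-2j\ge S/2$ and $\tau=20\varepsilon\le1/2$. There are $k$ starting states and $2j$ absorbing states $(l,\pm)$, where $1\le l\le j$. For a sign array $\chi$, set
$$P_{i,a}(l,\pm)=\frac{1\pm\tau\chi_{ial}}{2j}$$
at each starting state $i$. Let $G$ be uniform on the starting states. Let $\nu$ equal $G/\kappa$ there, with its remaining mass on an absorbing state. The expected number of informative transitions in the study is $n/\kappa$.

From the estimated law of the policy that always plays $a$, estimate $\chi_{ial}$ by comparing the probabilities of $(s_1,s_2)=(i,(l,+))$ and $(i,(l,-))$. Each wrong sign contributes at least $\tau/(2jk)$ to the total variation error for that policy. A successful procedure therefore has an expected fraction of wrong signs of at most $2\varepsilon/\tau+1/10=1/5$.

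Changing one sign changes the corresponding row by Kullback–Leibler divergence
$$\frac\tau j\log\frac{1+\tau}{1-\tau}\le\frac{3\tau^2}j .$$
By the chain rule, the divergence between the two laws of the data, averaged over uniform $\chi$ and over the $kAj$ coordinates, is at most $3n\tau^2/(\kappa kAj)$.

If this is at most $1/2$, Pinsker's and Jensen's inequalities bound the average total variation distance by $1/2$. The expected fraction of wrong signs is then at least $1/4$, a contradiction. Thus
$$n>\frac{\kappa kAj}{6\tau^2}\ge\frac{\kappa SAB}{38400\,\varepsilon^2}. \qquad\square$$

**Proof of Theorem 3(b).** Choose $p$ with $\binom TSp^S=10\varepsilon^2$. Since $\binom TS\ge(T/S)^S$, we have $p\le1/(2T)$.

Start at state 1. Regardless of the action, each state $i<S$ moves to $i+1$ with probability $p$ and otherwise stays put. In the first model, state $S$ is absorbing. In the second, it moves to state 1 with probability $p$ and otherwise stays put.

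A move from $S$ to 1 is impossible in the first model. In the second, it occurs within $T$ steps with probability at least $\binom TSp^S(1-p)^T\ge5\varepsilon^2$. The two trajectory laws are thus more than $2\varepsilon$ apart in Hellinger distance. A successful procedure distinguishes the models with both error probabilities at most $1/10$, so the laws of the data have total variation distance at least $0.8$.

The two studies can be coupled to agree until such a move occurs. Therefore
$$0.8\le n\binom{T_0}Sp^S=\frac{10n\varepsilon^2}{\Gamma(T)}. \qquad\square$$

**Proof of Theorem 3(c).** Let $k=S-2$ and $p=k/\lfloor T/2\rfloor\le\min\{1,3k/T\}$. Start at the first of $k$ states arranged in a line. At each step, regardless of the action, the process advances with probability $p$ and otherwise stays put. Advancing from the last state leads to one of two absorbing states, called good and bad. Let $\mathcal R$ be the indicator of the good state.

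In the first model, the process enters the good state if action 1 was played at the absorbing transition, and the bad state otherwise. In the second model, these destinations are exchanged.

The time $\sigma$ of the absorbing transition has the same law under all policies in both models. The optimal average reward is $J^*=\mathbb E(T-\sigma)_+/T$ in each. A binomial variable with an integer mean has that mean as a median, so $\Pr(\sigma\le\lfloor T/2\rfloor)\ge1/2$ and $J^*\ge1/4$.

The values of any policy in the two models sum to $J^*$. No policy can therefore have regret below $1/8$ in both, and a successful procedure again distinguishes the models. The two studies can be coupled to agree until an absorption is observed. Hence
$$0.8\le n\binom{T_0}kp^k\le n\Big(\frac{3eT_0}T\Big)^k. \qquad\square$$
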